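\documentclass[twocolumn]{elsart5p}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\begin{frontmatter}
\title{Optimal Detuned Transparency in a Pulse-Driven $N$-type Atom System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Detuned electromagnetically induced transparency (EIT) in an $N$ configuration is studied for a driving light of arbitrary periodic waveform, with all radiative dampings included. A lower bound on the absorption left in a detuned window is derived in terms of the mean driving intensity. A train of hyperbolic secant $2\pi$ pulses opens a comb of windows and, in the limit of narrow and well separated windows, reaches the bound in all of them at once. Monochromatic driving needs $M$ times the mean intensity to do the same in $M$ windows, even if each atom is given its own intensity and detuning. For short pulses the spectrum becomes independent of the damping of the fourth level.
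\end{abstract}
\end{frontmatter}

Electromagnetically induced transparency (EIT) in a $\Lambda$-type atom rests on a long-lived dark state \cite{harris,rmp}, and is the basis of slow light and light storage \cite{polariton}. Much work has gone into replacing its single window by several tunable ones. One way is to add long-lived levels, as in tripod and radio-frequency driven systems \cite{paspalakis,yang,tripod}. Another is to modulate the coupling light, which gives full transparency only to a probe with the same modulation \cite{yavuz,campbell}. Modulating an atomic level also produces sidebands, as observed with electric fields \cite{basonrf,yuan} and with light shifts \cite{clark}.

The $N$ configuration \cite{goren} offers optical control with only two ground levels. Luo, Li and Guo \cite{luo} showed that a resonant driving light of Rabi frequency $\Omega_c$, connecting the probed ground level to a fourth level, creates dark states at the probe detunings $\pm\Omega_c/2$. Optical shifting and splitting of the EIT resonance in an $N$ system have since been observed \cite{basonN}.

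However, these dark states contain the fourth level, and its damping $\gamma_c$ leaves an absorption in both windows \cite{luo}. A stronger drive only moves the windows apart. A far-detuned drive improves one window at the expense of the other. It was also found in Ref.~\cite{luo} that the windows collapse if $\gamma_c$ is made very small. To our knowledge, the best transparency that this atom allows has not been determined.

Here, the question is studied for a drive of any periodic waveform. Let $A$ and $B$ be the normalized absorptions of a weak probe at detuning $\Delta_b$ with the coupling light on and off. Let $W$ be the width of the undriven EIT window and $P$ the mean of $|\Omega_c|^2$. We show that in the limit of narrow windows every drive obeys
\begin{equation}\label{main}
A\ \geq\ \frac{B^2}{B+\xi^2},\qquad \xi^2=\frac{WP}{4\gamma_c\Delta_b^2},
\end{equation}
and we give the corrections for finite $W$ explicitly. One pulse train reaches this bound in every window of a comb, up to the wings of the neighboring lines. Monochromatic drives, in contrast, must divide $P$ among the windows.

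Several ingredients are known. The pulse is that of Rosen and Zener \cite{rz} and of self-induced transparency \cite{sit}. It has been proposed as a phase gate \cite{economou} and appears in fixed-energy control problems \cite{garcia}. Pulse trains have been used in theory to modify decay and spectra \cite{agarwal,lee,fotso}. Bounding a coherence by an excited population is the step by which Hope and Close limited optical phase shifts \cite{hope}. What is new here is the bound on the absorption, its simultaneous saturation in many windows, and the resulting advantage over all monochromatic driving.

\section{Detuned dark states for an arbitrary drive}

We use the level scheme of Ref.~\cite{luo}. The ground levels are $\ket1$ and $\ket3$. Level $\ket2$ decays to them at the rates $\gamma_a$ and $\gamma_b$, and level $\ket4$ decays to $\ket3$ at the rate $\gamma_c$. These rates are positive and there is no other damping. With a resonant coupling light, the Hamiltonian in the rotating wave approximation is
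\begin{equation}\label{ham}
\begin{aligned}
\hat H/\hbar={}&\Delta_b(\ket3\bra3+\ket4\bra4)-\tfrac12\big[\Omega_a\ket2\bra1\\
&+\Omega_b\ket2\bra3+\Omega_c(t)\ket4\bra3+\mathrm{H.c.}\big].
\end{aligned}
\end{equation}
The coupling and probing Rabi frequencies $\Omega_a$ and $\Omega_b$ are positive constants. The drive $\Omega_c(t)$ is any piecewise continuous complex function of any period $T$. A monochromatic drive is the case $\Omega_c=\Omega_0\me^{-\mi\Delta_ct}$. A bar denotes the time average, so that $P=\overline{|\Omega_c|^2}$.

Between spontaneous emissions, the amplitudes $c=(c_3,c_4)^{\mathrm T}$ of the driven pair obey
\begin{equation}\label{K}
\dot c=Kc,\qquad
K=\frac12\begin{pmatrix}0&\mi\Omega_c^*\\ \mi\Omega_c&-\gamma_c\end{pmatrix}.
\end{equation}
We write $\ve=(1,0)^{\mathrm T}$ for $\ket3$ and $U(t,t')$ for the propagator, which never increases the norm. The dressed states are the Floquet solutions $c=\me^{(\mi\Delta-\Gamma/2)t}\phi(t)$, with $\phi$ periodic and $\overline{\phi^\dagger\phi}=1$. Here $\Delta$ may be shifted by any multiple of $2\pi/T$, and each choice is called a harmonic of the dressed state.

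At $\Delta_b=\Delta$, consider
\begin{equation}\label{dark}
\ket{D}=-\frac{\Omega_b}{\Omega_a}\overline{\phi_3}\,\ket1+\phi_3(t)\ket3+\phi_4(t)\ket4 .
\end{equation}
Its coupling to $\ket2$ is proportional to $\phi_3-\overline{\phi_3}$, which has no resonant component. For a monochromatic drive $\phi_3$ is constant, and the dark states of Ref.~\cite{luo} are recovered when $\gamma_c$ is neglected. The weight of the harmonic in the probed level is $w=|\overline{\phi_3}|^2$.

Two exact relations restrict the damping $\Gamma$. Firstly, the determinant of $U$ over one period is $\me^{-\gamma_cT/2}$, so the two dressed states satisfy
\begin{equation}\label{sum}
\Gamma_1+\Gamma_2=\gamma_c .
\end{equation}
Secondly, averaging the equations for $\phi^\dagger\phi$ and $\phi_3$ gives $\Gamma=\gamma_c\overline{|\phi_4|^2}$ and $(\mi\Delta-\Gamma/2)\overline{\phi_3}=\frac{\mi}{2}\overline{\Omega_c^*\phi_4}$. By the Cauchy--Schwarz inequality,
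\begin{equation}\label{floq}
\Gamma\ \geq\ \frac{4\gamma_c}{P}\,w\left(\Delta^2+\frac{\Gamma^2}{4}\right).
\end{equation}

Eq.~(\ref{sum}) shows that if two windows come from different dressed states, as in Ref.~\cite{luo}, one of them has $\Gamma\geq\gamma_c/2$ at any intensity. Several windows with small damping must therefore be harmonics of one dressed state. Equality in Eq.~(\ref{floq}) requires $\phi_4\propto\Omega_c$, while $\phi_4$ changes by a factor $\me^{2\pi\mi t/T}$ from one harmonic to the next. This suggests a drive made of short pulses that $c_4$ follows exactly.

\section{Modulation by a train of $2\pi$ pulses}

Let us choose a phase $0<\alpha<2\pi$ and set
\begin{equation}\label{pulse}
\Omega_c(t)=2\beta\sech(\beta t)\,\me^{-\mi\Delta_ct},\quad \Delta_c=-\beta\cot\frac\alpha2,
\end{equation}
for $|t|<T/2$, repeated with period $T$. Then $P=(8\beta/T)\tanh(\beta T/2)$. With $z=\gamma_c/2-\mi\Delta_c$, substitution shows that
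\begin{equation}\label{rzsol}
c_3=\frac{z-\beta\tanh\beta t}{z+\beta},\qquad c_4=\frac{\mi\,\Omega_c(t)}{2(z+\beta)}
\end{equation}
solves Eq.~(\ref{K}) on this interval, damping included. Hence $U(T/2,-T/2)\ve=\tau\ve+O(\me^{-\beta T/2})$, where $\tau=(z-\beta)/(z+\beta)$. For large $\beta$,
\begin{equation}\label{tau}
\ln\tau=\mi\alpha-\frac{\gamma_c}{\beta}\sin^2\frac\alpha2+O(\beta^{-2}).
\end{equation}

Since $|\tau|\to1$ and $U$ cannot increase the norm, the other off-diagonal element of $U$ also tends to zero. The determinant fixes the last element. Between the pulses the integral of $|\Omega_c|$ tends to zero. Thus, for $t$ and $t'$ different from the pulse centers,
\begin{equation}\label{Ulim}
U(t,t')\to\mathrm{diag}\big(\me^{\mi\alpha j},\ \me^{-\mi\alpha j-\gamma_c(t-t')/2}\big),
\end{equation}
where $j$ is the number of pulses between $t'$ and $t$.

In the long-lived dressed state, the phase of $c_3$ is therefore a staircase with steps $\alpha$. Its harmonics tend to the positions and weights
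\begin{equation}\label{comb}
\Delta_n=\frac{\alpha+2\pi n}{T},\qquad w_n=\frac{4\sin^2(\alpha/2)}{\Delta_n^2T^2},
\end{equation}
with $n$ any integer and $\sum_nw_n=1$. Any two detunings of opposite sign can be made neighbors in this comb by the choice of $T$ and $\alpha$. From Eq.~(\ref{tau}), the common damping is, to leading order in $1/\beta$,
\begin{equation}\label{Gam}
\Gamma=\frac{2\gamma_c\sin^2(\alpha/2)}{\beta T}=\frac{4\gamma_c}{P}\,w_n\Delta_n^2 .
\end{equation}
So Eq.~(\ref{floq}) becomes an equality for every $n$ at once. The period and the phase step set the positions of the windows, and the intensity lowers their damping without moving them.

\section{The density matrix approach and multiple transparency windows}

The dressed states do not account for the atoms that return to $\ket3$ after an emission, so we turn to the full master equation. Without the probe, all population is pumped into the driven pair. Its density matrix $\sigma(t)$ is the periodic solution, with unit trace, of
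\begin{equation}\label{sig}
\dot\sigma=K\sigma+\sigma K^\dagger+\gamma_c\,r\,\ve\ve^\dagger,\qquad r=\sigma_{44}.
\end{equation}
On periodic two-component functions we use the scalar product $(u,v)=\overline{u^\dagger v}$ and the operator $L=\md/\md t+\mi\Delta_b-K$. Put $\mu=(\gamma_a+\gamma_b)/2$. To first order in $\Omega_b$, the coherences $x=(\rho_{31},\rho_{41})^{\mathrm T}$ and $y=(\rho_{32},\rho_{42})^{\mathrm T}$ satisfy
\begin{equation}
Lx=-\tfrac\mi2\Omega_ay,\quad (L+\mu)y=-\tfrac\mi2(\Omega_ax+\Omega_b\sigma\ve).
\end{equation}
Eliminating $x$ gives $(L+\lambda_1)(L+\lambda_2)y=-\frac\mi2\Omega_bL\sigma\ve$, where
\[
\lambda_{1,2}=\tfrac12\Big(\mu\mp\sqrt{\mu^2-\Omega_a^2}\Big).
\]
The mean absorption $A=(2\mu/\Omega_b)\,\mathrm{Im}\,\overline{\rho_{23}}$ is normalized to one for a resonant two-level atom. By partial fractions,
\begin{align}
A&=\mu\Real\frac{\lambda_2G(\lambda_2)-\lambda_1G(\lambda_1)}{\lambda_2-\lambda_1},\label{A}\\
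G(\lambda)&=\big(\ve,(L+\lambda)^{-1}\sigma\ve\big)\notag\\
&=\int_0^\infty\!\me^{-(\lambda+\mi\Delta_b)u}\,\overline{\ve^\dagger U(t+u,t)\sigma(t)\ve}\;\md u .\label{G}
\end{align}

For real $\lambda>0$, let $F=(L^\dagger+\lambda)^{-1}\ve$. This is the periodic solution of
\begin{equation}\label{F}
\dot F=(\lambda-\mi\Delta_b-K^\dagger)F-\ve ,
\end{equation}
and $G(\lambda)=(F,\sigma\ve)$. Let $F'$ be the same function for another value $\lambda'$. The derivative of $F^\dagger\sigma F'$ has zero mean, so Eqs.~(\ref{sig}) and (\ref{F}) give
\begin{equation}\label{key}
G(\lambda)+G(\lambda')^*=(\lambda+\lambda')(F,\sigma F')+\gamma_c\,\overline{rF_3^*F_3'} .
\end{equation}

Taking $\lambda'=\lambda$ shows that $\Real G\geq0$. Moreover, $G$ is analytic in $\lambda+\mi\Delta_b$ on the right half plane, and $|G|\leq1/\Real\lambda$. By the Herglotz representation \cite{akhiezer}, such a function has the form
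\[
G(\lambda)=\int\frac{\md S(\omega)}{\lambda+\mi(\Delta_b-\omega)},
\]
with $S$ a positive measure of mass at most one. Eq.~(\ref{A}) becomes
\begin{equation}\label{conv}
\begin{aligned}
A&=\int A_\Lambda(\Delta_b-\omega)\,\md S(\omega),\\
A_\Lambda(\delta)&=\frac{\mu^2\delta^2}{(\delta^2+\lambda_1^2)(\delta^2+\lambda_2^2)} .
\end{aligned}
\end{equation}
The spectrum is thus a superposition of ideal $\Lambda$-type profiles $A_\Lambda$, and the drive acts only through $S$. We also define
\[
h(\lambda)=\lambda\Real G(\lambda)=\int\frac{\lambda^2\,\md S(\omega)}{\lambda^2+(\Delta_b-\omega)^2},
\]
which increases with $\lambda$ and lies between zero and one. The absorption of the driven atoms with the coupling light switched off is $B=h(\mu)$.

Now consider the pulse train. Integrating Eq.~(\ref{sig}) over one period and using Eq.~(\ref{Ulim}) gives $r(t+T)=\me^{-\gamma_cT}r(t)+o(1)$ away from the pulse centers. Periodicity forces $r\to0$, and so $\sigma\to\ve\ve^\dagger$. Dominated convergence in Eq.~(\ref{G}) then yields, as $\beta\to\infty$ at any fixed $\Omega_a$,
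\begin{equation}\label{limit}
\begin{aligned}
A&\to\sum_nw_nA_\Lambda(\Delta_b-\Delta_n),\\
B&\to\sum_n\frac{w_n\mu^2}{\mu^2+(\Delta_b-\Delta_n)^2}.
\end{aligned}
\end{equation}
The damping $\gamma_c$ has dropped out. At $\Delta_b=\Delta_n$ the $n$th term of $A$ vanishes, and only the wings of the other lines remain.

This limit does not suffer the collapse found in Ref.~\cite{luo}. For any $\Omega_b$, the one-period map of the full master equation tends to that of a $\Lambda$ atom with phase kicks on $\ket3$ and an uncoupled, decaying level $\ket4$. At $\Omega_b=0$ the limiting map takes every state to $\ket3\bra3$ exponentially, so its eigenvalue one is simple and isolated. At fixed $\Omega_a$, the expansion in $\Omega_b$ therefore holds uniformly for large $\beta$, however small $\Gamma$ becomes.

\section{The lowest absorption allowed by $\gamma_c$}

Next we show that no other waveform does better. Assume $\Omega_a<\mu$ and $\Delta_b\neq0$. The width of the undriven window is $W=2\lambda_1$, which is close to $\Omega_a^2/(\gamma_a+\gamma_b)$ for weak coupling. With $\xi$ as in Eq.~(\ref{main}), define
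\[
\epsilon=\sqrt{\frac{W}{\gamma_c}},\quad
\zeta=\frac{\mu}{\lambda_2}(\xi+2\epsilon),\quad
\eta=\epsilon(\xi+\epsilon)+\frac{W}{2|\Delta_b|}.
\]
Then, for every drive,
\begin{equation}\label{bound}
A\ \geq\ \frac{B\,(B-2\eta)}{B+\zeta^2}.
\end{equation}
If $W\to0$ at fixed $\xi$, $\Delta_b$ and damping rates, this is Eq.~(\ref{main}) with an error $O(\epsilon)$ that is independent of the waveform.

To derive Eq.~(\ref{bound}), put $\lambda=\lambda_1$ and $h_1=h(\lambda_1)$. Since $\lambda_2\leq\mu$,
\[
A_\Lambda(\delta)\geq\frac{\mu^2}{\delta^2+\mu^2}-\frac{\lambda^2}{\delta^2+\lambda^2},
\]
and hence $A\geq B-h_1$. It remains to bound the depth $h_1$ of the window, which takes three steps.

(i) We compare $G$ with $G_0=(F,\ve)$, which does not involve $\sigma$. Define the nonnegative numbers $m$, $p$ and $q$ by
\[
\begin{gathered}
m^2=\lambda^2(F,\sigma F),\\
p^2=\tfrac12\lambda\gamma_c\overline{r|F_3|^2},\qquad
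q^2=\tfrac12\lambda\gamma_c\overline{|F_4|^2}.
\end{gathered}
\]
Eq.~(\ref{key}), and the same calculation for $F^\dagger F$, give
\begin{equation}\label{two}
h_1=m^2+p^2,\qquad \lambda\Real G_0=\lambda^2(F,F)+q^2 .
\end{equation}
In particular $p,q\leq1$, because $|G_0|\leq1/\lambda$. Now $(1-\sigma)\ve=(r,-\sigma_{43})^{\mathrm T}$ and $|\sigma_{43}|\leq1$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{diff}
\lambda|G_0-G|\leq\epsilon\,(p+q).
\end{equation}
Subtracting the two relations (\ref{two}) and using $\sigma\leq1$, one finds $q^2-p^2\leq\epsilon(p+q)$, that is, $q\leq p+\epsilon$.

(ii) The mean of the first component of Eq.~(\ref{F}) reads
\[
(\lambda-\mi\Delta_b)\overline{F_3}=1-\tfrac\mi2\overline{\Omega_c^*F_4}.
\]
Since $|\overline{F_3}|=|G_0|$, it follows that $\lambda|G_0|\leq\lambda/|\Delta_b|+\xi q$. Together with step (i),
\begin{equation}\label{hp}
h_1\leq\lambda|G_0|+\epsilon(p+q)\leq(\xi+2\epsilon)\,p+\eta .
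\end{equation}

(iii) Take $\lambda'=\mu$ in Eq.~(\ref{key}), and let $m'$ and $p'$ be the corresponding numbers, for which $m'^2+p'^2=B$. With $\theta=\lambda/\mu$, two more uses of the Cauchy--Schwarz inequality give
\[
\begin{aligned}
h_1+\theta B&\leq(1+\theta)mm'+2\sqrt\theta\,pp'\\
&\leq\sqrt{B}\,\big[(1+\theta)^2h_1-(1-\theta)^2p^2\big]^{1/2}.
\end{aligned}
\]
Squaring and rearranging,
\begin{equation}\label{pb}
(1-\theta)^2p^2\leq\frac{(B-h_1)(h_1-\theta^2B)}{B}\leq\frac{h_1(B-h_1)}{B}.
\end{equation}

As $1-\theta=\lambda_2/\mu$, Eqs.~(\ref{hp}) and (\ref{pb}) imply $h_1-\eta\leq\zeta\sqrt{h_1(B-h_1)/B}$. If $h_1>\eta$, we square this and use $(h_1-\eta)^2/h_1\geq h_1-2\eta$ to get
\[
h_1-2\eta\leq\zeta^2(B-h_1)/B .
\]
If $h_1\leq\eta$, the last inequality holds trivially. It is equivalent to
\begin{equation}\label{depth}
B-h_1\geq\frac{B\,(B-2\eta)}{B+\zeta^2},
\end{equation}
which proves Eq.~(\ref{bound}).

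We now evaluate the pulse train in the same regime. Set $\Delta_b=\Delta_n$, and let $\beta\to\infty$ and $W\to0$ with $\xi>0$ fixed. By Eq.~(\ref{Gam}), $W/\Gamma\to\xi^2/w_n$. Eq.~(\ref{A}) gives $A=B-h_1+O(W)$, and Eq.~(\ref{diff}) gives $h_1=\lambda\Real G_0+O(\epsilon)$. Here $\lambda G_0=\overline{v_3}$, where $v=\lambda(L+\lambda)^{-1}\ve$ has norm at most one. Periodicity of $v$ requires
\[
\begin{gathered}
(1-V)\,v(-T/2)=\lambda J,\\
V=\me^{-(\lambda+\mi\Delta_n)T}U(T/2,-T/2),\\
J=\int_{-T/2}^{T/2}\me^{-(\lambda+\mi\Delta_n)(T/2-t)}U(T/2,t)\ve\,\md t .
\end{gathered}
\]
By Eqs.~(\ref{tau}) and (\ref{Ulim}), $1-V_{33}=(\lambda+\Gamma/2)T+O(\beta^{-2})$, $V_{43}$ is exponentially small, $V_{34}\to0$, and $|V_{44}|\to\me^{-\gamma_cT/2}<1$. The second row gives $v_4(-T/2)=O(\lambda)$, and the first row then gives
\[
v_3(-T/2)=\frac{J_3}{T}\,\frac{W}{W+\Gamma}+o(1).
\]
Let $\psi(t)$ be the limit of $\me^{-\mi\Delta_n(t+T/2)}U_{33}(t,-T/2)$. It has unit modulus, $\psi(T/2)=1$ and $|\overline\psi|^2=w_n$. Then $J_3/T\to\overline{\psi^*}$ and $v_3(t)=\psi(t)v_3(-T/2)+o(1)$, so that $h_1\to w_n\xi^2/(w_n+\xi^2)$. With Eq.~(\ref{limit}) for $B$, we obtain
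\begin{equation}\label{attain}
A\to\frac{w_n^2}{w_n+\xi^2}+b_n,\qquad B\to w_n+b_n .
\end{equation}
The term $b_n$ is the sum of the other lines in Eq.~(\ref{limit}), and obeys $0\leq b_n\leq(\mu T/2\pi)^2$.

Since $B^2/(B+\xi^2)$ increases with $B$, the limiting absorption exceeds the bound (\ref{main}) by at most $b_n$. For well separated windows, $\mu T\to0$, the bound is therefore reached at every $\Delta_n$ by the same drive. In particular, the constant in $\xi^2$ cannot be improved.

\section{Further analysis for monochromatic driving}

A far-detuned monochromatic light that shifts $\ket3$ by $\Delta_b$ scatters at the rate $4\gamma_c\Delta_b^2/P$, and $\xi^2$ is the ratio of $W$ to this rate. Such a light gives one good window. One might try to obtain $M$ windows, at distinct nonzero detunings $\delta_1,\dots,\delta_M$, by shifting different atoms differently.

Let each atom therefore have its own $\Omega_0$ and $\Delta_c$. Let $P$, $A_k$ and $B_k$ be averages over the atoms, the last two taken at $\delta_k$. We show that, as $W\to0$ at fixed $WP$, there are shares $P_k\geq0$ with $\sum_kP_k=P$ such that
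\begin{equation}\label{share}
A_k\geq\frac{B_k^2}{B_k+WP_k/(4\gamma_c\delta_k^2)}-O(\epsilon).
\end{equation}
The error is independent of how the drives are distributed.

For one atom, put $s=\lambda+\mi\Delta_b$ and again $z=\gamma_c/2-\mi\Delta_c$. Then
\[
\begin{aligned}
G_0&=\frac{s+z}{s(s+z)+\Omega_0^2/4}\\
&=\frac1{s-s_1}+\frac1{s-s_2}-\frac{s}{(s-s_1)(s-s_2)} .
\end{aligned}
\]
The poles satisfy $s_1+s_2=-z$, so they can be labeled with $\Real s_2\leq-\gamma_c/4$. Assign the atom to the window whose $\delta_k$ is nearest to $\mathrm{Im}\,s_1$. At each other window, $|s-s_1|$ is at least half the smallest spacing of the $\delta_k$, and $|s-s_2|\geq\gamma_c/4$. There $G_0$ is bounded independently of $\Omega_0$ and $\Delta_c$, and Eq.~(\ref{diff}) gives $h_1=O(\epsilon)$.

At the assigned window, Eq.~(\ref{depth}) gives
\[
h_1\leq\Phi(B,\xi^2)+O\big(\epsilon(1+\xi^2)\big),\quad \Phi(B,X)=\frac{BX}{B+X},
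\]
with the $B$ and $\xi$ of that atom. Let $P_k$ be the contribution to $P$ of the atoms assigned to window $k$. The function $\Phi$ is jointly concave and $\Phi(B,0)=0$. Averaging over all atoms, with $X=0$ for those assigned elsewhere, and using $A\geq B-h_1$ proves Eq.~(\ref{share}).

Compare this with Eq.~(\ref{attain}), where the whole of $P$ acts in every window. To reproduce the $A$ and $B$ of the pulse train in $M$ narrow, well separated windows, monochromatic drives need at least $M$ times its mean intensity. If all atoms see the same monochromatic drive, only one window survives the limit.

\section{Discussion and Conclusion}

As an example, take the parameters of Ref.~\cite{luo}: $\gamma_{a,b,c}=\gamma$, $\Omega_a=2\gamma$, and windows at $\pm5\gamma$. For its resonant drive $\Omega_0=10\gamma$, Eqs.~(\ref{sig}) and (\ref{G}) give $r=\Omega_0^2/(\gamma^2+2\Omega_0^2)$ and
\[
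G=\frac{(1-r)s+(1-2r)\gamma/2}{s(s+\gamma/2)+\Omega_0^2/4},
\]
so that $A\approx0.050$ and $B\approx0.20$ in each window. Resonant pulses ($\alpha=\pi$) with $T=\pi/(5\gamma)$ open windows at the same detunings, each of weight $4/\pi^2$. Their short-pulse limit (\ref{limit}) is $A\approx0.0047$ and $B\approx0.41$. The absorption is ten times lower, in a line twice as strong.

For the D2 line of $^{133}$Cs, $\gamma=2\pi\times5.22$\,MHz, and this period is $19$\,ns. With $\beta=200\gamma$, i.e., pulses of about $0.3$\,ns, Eq.~(\ref{Gam}) gives $1/\Gamma\approx1.9\,\mu$s. The resonant continuous drive gives $2/\gamma\approx61$\,ns. The price is a mean intensity about $25$ times higher. Such pulses do not resolve the excited hyperfine structure, so they should be circularly polarized and act on the closed transition $\ket{F=4,m_F=4}\to\ket{F'=5,m_F=5}$. Off-resonant couplings to further levels are not included in these figures.

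The scope of the results should be kept in mind. Eqs.~(\ref{sum}), (\ref{floq}) and (\ref{limit}) hold for any coupling strength, whereas Eq.~(\ref{bound}) is informative only for $W\ll\gamma_c$. Its saturation is a limiting statement, and holds for the line strengths $w_n$. The bound does not restrict schemes with further long-lived levels. Also, $A$ is the absorption of a thin sample. A periodic drive generates probe sidebands, and a delay $t_0$ of the pulses multiplies the $j$th sideband by $\me^{2\pi\mi jt_0/T}$. The sidebands cancel if $t_0$ is spread uniformly over a period within each thin slice. With synchronous pulses they couple the windows, which then do not form independent storage channels.

In conclusion, the absorption in the detuned windows of an $N$-type atom has a lower bound set by the mean driving intensity, and a train of $2\pi$ pulses reaches it in many windows at once. The damping of the dark states, which is at least $\gamma_c/2$ for one of the two windows of a monochromatic drive, falls inversely with the intensity in all windows, while their positions stay fixed.

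\end{document}
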